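# Antiferromagnetic Spin Ladders with Inequivalent Chains: The Gap as a Function of the Velocity Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two weakly coupled spin-1/2 Heisenberg chains with different spin velocities $v_1>v_2$. In the scaling limit the gap is the interchain coupling times a universal function of $r=v_1/v_2$. A space-time duality fixes the product of the gap and the correlation length at $\sqrt{v_1v_2}$ for every $r$. For nearly identical chains we find the leading correction to the triplet mass in closed form, and show that the singlet is pushed below the three-triplet threshold by a non-analytic amount. For $r\gg1$ we construct an expansion in $r^{-1/2}$ and obtain the full asymptotics of the gap, which is proportional to $r^{1/4+a/2}e^{-\sqrt r}$ with $0.245<a<0.252$.

## 1. Introduction

The theory of the weakly coupled spin ladder rests on the work of Shelton, Nersesyan and Tsvelik [1]. They showed that two identical chains reduce to four free Majorana fermions, a triplet of mass $m$ and a singlet of mass $3m$. For very different chains they obtained the O(3) sigma model. They estimated its gap as $\exp[-2\pi(\sqrt r+1/\sqrt r)]$ times a scale proportional to the power 2/3 of the rung coupling.

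Asymmetric ladders were later studied numerically [2,3]. Aristov et al. [3] found a gap linear in the rung coupling, with a slope that falls as the asymmetry grows. Their Jordan–Wigner mean-field theory reproduces this trend only qualitatively. The necklace, in which one chain has no exchange at all, was reduced to sine-Gordon and sigma models by Tsvelik and Zaliznyak [4]. To our knowledge, no controlled calculation of the slope exists for any finite $r\neq1$.

In this paper we calculate the slope at both ends of the range of $r$. Put

$$s=\sqrt{v_1/v_2},\qquad t=\frac{v_1-v_2}{v_1+v_2},\qquad c=\sqrt{v_1v_2},$$

and write the gap as $\Delta=|\lambda|F(r)$, where $\lambda$ is the continuum rung coupling. We find

$$F=\pi\,[1-\alpha t^2+O(t^4)],\qquad t\to0, \tag{1}$$

$$\alpha=\frac{11}{4}+\frac{5}{2\sqrt3}\,\mathrm{Cl}_2\!\left(\frac\pi3\right)+16\ln^22+8\,\mathrm{Li}_2\!\left(\frac14\right)-12\ln3=0.86006\ldots,$$

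and

$$F=C\,s^{1/2+a}\,e^{-s}\,[1+o(1)],\qquad s\to\infty. \tag{2}$$

The constants $a$ and $C$ are expressed through one correlation function of the sine-Gordon model. Equation (1) carries the Majorana solution of Ref. [1] beyond identical chains. Equation (2) corrects the exponent of its estimate by a factor $2\pi$ and supplies the prefactor.

The derivations are those of continuum field theory. They use published exact results as input, and the expansions are controlled order by order. We do not claim mathematical theorems about the lattice model.

Section 2 defines the scaling limit and derives the duality. Section 3 treats nearly identical chains, and Section 4 treats a large velocity ratio. The Conclusions are followed by two Appendices, which contain the sine-Gordon data and the evaluation of $\alpha$.

## 2. Chains with different velocities; the space-time duality

The lattice model is

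$$H=\sum_{j=1,2}J_j\sum_n\mathbf S_j(n)\cdot\mathbf S_j(n+1)+J_\perp\sum_n\mathbf S_1(n)\cdot\mathbf S_2(n),$$

with $J_1\ge J_2>0$ and unit lattice spacing. The velocities are $v_j=\pi J_j/2$, so $r=J_1/J_2$. Bosonization gives [1]

$$H=v_1H_1+v_2H_2+\lambda\int dx\,\mathbf N_1\cdot\mathbf N_2,\qquad H_j=\frac12\int dx\,[\Pi_j^2+(\partial_x\phi_j)^2]. \tag{3}$$

The smooth part of $S_j^z$ is $\partial_x\phi_j/\sqrt{2\pi}$. The staggered field is

$$\mathbf N_j=\sqrt2\,\big(\cos\sqrt{2\pi}\theta_j,\ \sin\sqrt{2\pi}\theta_j,\ \cos\sqrt{2\pi}\phi_j\big),$$

where $\theta_j$ is dual to $\phi_j$. We normalize it by $\langle N^a(x)N^b(0)\rangle=\delta^{ab}/|x|$.

The correlator of one chain behaves as $\langle S^z_0S^z_n\rangle\simeq(-1)^n(2\pi)^{-3/2}(\ln n)^{1/2}/n$ [5]. Hence

$$\lambda\simeq(2\pi)^{-3/2}J_\perp\ln^{1/2}(J_1/|J_\perp|).$$

We take $J_\perp\to0$ at fixed $r$. The marginal couplings omitted from (3) then vanish at the scale of the gap: the intrachain ones as an inverse logarithm, the interchain one as $J_\perp/J_1$.

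The perturbation in (3) has dimension 1. Its only ultraviolet divergence is a logarithm in the second-order vacuum energy. The symmetry $\mathbf N_2\to-\mathbf N_2$ removes the sign of $\lambda$. Since $\lambda$ is an energy, dimensional analysis gives $\Delta=|\lambda|F(r)$. In lattice terms,

$$\lim_{J_\perp\to0}\frac{\Delta(J_1,J_2,J_\perp)}{\Delta(J_1,J_1,J_\perp)}=\frac{F(J_1/J_2)}{F(1)} .$$

The model (3) is not Lorentz invariant, but a discrete rotation survives. In the coordinates $x$ and $y=c\tau$, the Wess–Zumino–Witten actions of the chains are

$$S_j=\frac1{8\pi}\int dx\,dy\,\mathrm{Tr}\big[s_j\,\partial_xg_j^\dagger\partial_xg_j+s_j^{-1}\partial_yg_j^\dagger\partial_yg_j\big]+\Gamma(g_j),$$

with $s_1=s$ and $s_2=1/s$. The rotation $(x,y)\to(y,-x)$ preserves orientation, and therefore preserves the Wess–Zumino term $\Gamma$. It interchanges $S_1$ and $S_2$.

The staggered correlators of the free chains are $(x^2+s_j^2y^2)^{-1/2}$. The rotation thus acts as

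$$\mathbf N_1\to s^{-1/2}\mathbf N_2,\qquad \mathbf N_2\to s^{1/2}\mathbf N_1,$$

and leaves $\mathbf N_1\cdot\mathbf N_2$ unchanged. No counterterm other than a constant is needed, so this is an exact symmetry of (3).

The slowest decay rate of the staggered correlators is $\Delta/c$ along $y$ and $1/\xi$ along $x$, where $\xi$ is the correlation length. The two rates must be equal, so

$$\Delta\,\xi=\sqrt{v_1v_2}\qquad\text{for all }r. \tag{4}$$

For the same reason, a Lorentz-invariant low-energy theory of (3) must have velocity exactly $c$. We shall need this in Section 4.

## 3. Nearly identical chains; the Majorana masses

Choose units with $v_1+v_2=2$. The kinetic energy is then $H_1+H_2+t(H_1-H_2)$.

As in Ref. [1], $H_1+H_2$ describes four Majorana fermions $\xi^a_{R,L}$. The self-dual and anti-self-dual halves of the SO(4) currents $i\xi^a\xi^b$ are the currents of the two chains. We use the same identification for both chiralities.

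The operators $N_1^aN_2^b$ form the traceless symmetric tensor of SO(4). The rung coupling is therefore $i\sum_am_a\xi_R^a\xi_L^a$, with

$$(m_1,m_2,m_3,m_4)=\pm(m,m,m,-3m).$$

Equating the two-point functions of the two forms gives $3\lambda^2=12m^2/(2\pi)^2$. Thus $m=\pi|\lambda|$ and $F(1)=\pi$.

By the Sugawara construction, the difference $T_1-T_2$ of the stress tensors is proportional to $\xi^1\xi^2\xi^3\xi^4$ (see also Ref. [6]). Its two-point function is $1/z^4$, the energy density is $T/2\pi$, and $\langle\xi\xi\rangle=1/2\pi z$. Up to an immaterial overall sign, this gives

$$t(H_1-H_2)=2\pi t\int dx\,\big(\xi_R^1\xi_R^2\xi_R^3\xi_R^4+\xi_L^1\xi_L^2\xi_L^3\xi_L^4\big). \tag{5}$$

We treat (5) as a perturbation of the massive fermions. In a mode of momentum $p$ and energy $E_p$, the annihilation operator enters $\xi_R^a$ and $\xi^a_L$ with the coefficients

$$u_p=\sqrt{\frac{E_p+p}{2E_p}}\qquad\text{and}\qquad -i\,\mathrm{sgn}(m_a)\,u_{-p}.$$

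There is no first-order shift. At second order, a particle at rest can turn into the three other species. It also blocks the vacuum fluctuation in which it would itself be created together with them.

Let the three other particles have momenta $p_i$, with $\sum p_i=0$, and total energy $W$. Put $U=\prod u_{p_i}$ and $V=\prod u_{-p_i}$. The product of the four masses is negative, so the two processes have the amplitudes

$$2\pi t\,\frac{U+V}{\sqrt2}\qquad\text{and}\qquad 2\pi t\,\frac{U-V}{\sqrt2},$$

respectively. The self-energy at energy $E$ is the convergent integral

$$\Sigma(E)=-\frac{t^2}{2}\int dp_1dp_2\left[\frac{(U+V)^2}{W-E}-\frac{(U-V)^2}{W+E}\right].$$

Introduce the fractions $y_i=(E_{p_i}+p_i)/W$, which are positive and sum to 1. If $\mu_i$ are the absolute masses of the three particles, then

$$W^2=\sum_i\frac{\mu_i^2}{y_i},\qquad \frac{dp_1dp_2}{\prod E_{p_i}}=\frac{dy_1dy_2}{W\,y_1y_2y_3},$$

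$$U^2=\frac{W^3y_1y_2y_3}{8\prod E_{p_i}},\qquad UV=\frac{\mu_1\mu_2\mu_3}{8\prod E_{p_i}}.$$

By reflection, $V^2$ contributes the same as $U^2$. We obtain

$$\Sigma(E)=-\frac{t^2}{4}\int dy_1dy_2\,\frac{EW^2+\mu_1\mu_2\mu_3/(y_1y_2y_3)}{W^2-E^2}. \tag{6}$$

**The triplet.** Here $E=m$ and the intermediate masses are $(m,m,3m)$. Exchange of the chains reverses $t$, so odd orders vanish. Thus $\Delta=m[1-\alpha t^2+O(t^4)]$, with

$$\alpha=\frac14\int dy_1dy_2\,\frac{w+3/(y_1y_2y_3)}{w-1},\qquad w=\frac1{y_1}+\frac1{y_2}+\frac9{y_3}. \tag{7}$$

This integral is evaluated in Appendix B and gives (1).

**The singlet.** Now the intermediate masses are $(m,m,m)$. The unperturbed singlet sits exactly at their threshold, where (6) diverges. We therefore keep the self-energy at the true energy $E_s=3\Delta-\epsilon m$, and use the shifted triplet mass in the threshold. The pole equation $E_s=3m+\Sigma(E_s)$ becomes

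$$\epsilon=\frac{t^2}{4}\int dy_1dy_2\,\frac{3w_0+1/(y_1y_2y_3)}{w_0-9+6\epsilon}-3\alpha t^2+o(t^2),\qquad w_0=\sum_i\frac1{y_i}. \tag{8}$$

The neglected scattering between the slow triplets has strength $O(t^2)$. In one dimension its relative effect is $t^2/\sqrt\epsilon$, which tends to zero on the solution below.

Near $y_i=1/3$ the numerator in (8) is 54, and $w_0-9\simeq27z$ with $z=\sum(y_i-1/3)^2$. The measure is $\pi\,dz/\sqrt3$. Hence

$$\epsilon=\frac{\pi t^2}{2\sqrt3}\ln\frac1\epsilon+O(t^2),$$

and

$$\frac{E_s}{\Delta}=3-\frac{\pi}{\sqrt3}\,t^2\ln\frac1t\;[1+o(1)]. \tag{9}$$

Fermion parity forbids decay into two triplets. The velocity difference does couple the singlet to three triplets, but it also moves the singlet below their threshold. The singlet at rest therefore stays sharp.

## 4. Strongly inequivalent chains; the expansion in $1/s$

For $s\gg1$ we calculate the ground-state energy in a uniform field $B$ and compare it with the exact result for the O(3) model. This way of fixing a gap is due to Hasenfratz, Maggiore and Niedermayer [7].

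### The saddle point

Take $\lambda<0$ and add $-BS^z_{\rm tot}$ to (3). The shift $\phi_j\to\phi_j+Bx/(\sqrt{2\pi}v_j)$ removes this term and changes the energy density by

$$e_0(B)=-\frac{B^2}{4\pi}\left(\frac1{v_1}+\frac1{v_2}\right)=-\frac{B^2}{4\pi c}\left(s+\frac1s\right). \tag{10}$$

The shift leaves $N_j^x$ and $N^y_j$ unchanged, while $N_j^z$ becomes $\sqrt2\cos(\sqrt{2\pi}\phi_j+Bx/v_j)$.

Write $\mathbf N_j=n_j\hat{\mathbf x}+\delta\mathbf N_j$. Up to a constant, the Hamiltonian is

$$H=\sum_j\Big(v_jH_j-h_j\int dx\,N_j^x\Big)-|\lambda|\int dx\,\delta\mathbf N_1\cdot\delta\mathbf N_2, \tag{11}$$

with $h_1=|\lambda|n_2$ and $h_2=|\lambda|n_1$. We require $n_j=\langle N_j^x\rangle$ in the absence of the last term. This is the chain mean-field decomposition used for quasi-one-dimensional magnets [8]. We shall show that here it has a small parameter.

Each bracket in (11) is a sine-Gordon model with a mass $M_j$ that does not depend on $B$. By Appendix A,

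$$h_jn_j=\frac{M_j^2}{3\sqrt3\,v_j},\qquad \frac{n_j}{h_j}=\frac{2\pi}{AM_j},\qquad A=0.5804\ldots$$

Self-consistency means $h_1n_1=h_2n_2$ and $\lambda^2n_1n_2=h_1h_2$. The solution is

$$M_1=sM_2,\qquad M_2=\frac{2\pi|\lambda|}{A\sqrt s},\qquad \xi_1=s\,\xi_2, \tag{12}$$

where $\xi_j=v_j/M_j$.

Fluctuations of chain 1 are thus long in space and short in time, and those of chain 2 are the reverse. Each chain feels an average over about $s$ independent fluctuations of the other.

### Counting of loops

Measure $x$ in units of $\xi_1$, $\tau$ in units of $1/M_2$, and $\delta\mathbf N_j$ in units of $n_j$. The last term of (11) then has the coefficient $s/(3\sqrt3)$. The cumulants of chain 1 are fixed, exponentially decaying functions of $(x,s\tau)$. Those of chain 2 are such functions of $(sx,\tau)$.

In the linked-cluster expansion, each interaction is a line joining a cumulant of chain 1 to a cumulant of chain 2. Each line gives a factor $s$. A cumulant with $p$ legs confines $p-1$ relative times (chain 1) or positions (chain 2) to a range $1/s$, and so gives $s^{1-p}$. These constraints are independent, because every line ends on exactly one cumulant of each chain.

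A graph with $\ell$ lines and $\nu$ cumulants is therefore of order

$$s^{\ell}\,s^{\nu-2\ell}=s^{1-L},$$

where $L=\ell-\nu+1$ is its number of loops.

Short-distance singularities modify this count only by logarithms. A cluster of $p$ operators of size $\rho$ is at most as singular as $\rho^{-p/2}$, and it is integrated over $p-1$ relative coordinates. The integral converges for $p\ge3$. For $p=2$ it is logarithmic, with a cutoff set by $1/s$.

The soft modes add powers of $\ln\eta$, where $\eta=B/M_2$. The energy is invariant under the remaining U(1) symmetry, and is thus infrared finite in perturbation theory [9].

We choose $\eta=1/s$. The graphs with $L\ge2$ then contribute $B^2/(cs)$ times powers of $\ln s$. The prefactor of the gap requires the energy only to accuracy $o(B^2/c)$, so one loop suffices.

### The one-loop energy

The one-loop graphs are rings of two-point functions. These are diagonal in the spin indices, and only the $zz$ component depends on $B$.

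For one chain at $B=0$, write the transverse susceptibility as $(n/h)\,f[(\omega^2+v^2q^2)/M^2]$. Appendix A gives

$$f(u)=\Big\langle\frac{\mu^2}{\mu^2+u}\Big\rangle,\qquad f(u)\simeq\frac A{\sqrt u}\quad(u\to\infty), \tag{13}$$

where the brackets denote a probability measure on $\mu\ge1$.

The sine-Gordon Hamiltonian is invariant under constant shifts of $\phi_j$. The field therefore multiplies the $zz$ correlator by $\cos(Bx/v_j)$. With $\Omega=\omega/M_2$ and $k=q\xi_1$, the rings sum to

$$e_1(B)=\frac{M_2^2}{2c}\int\frac{d\Omega\,dk}{(2\pi)^2}\,\ln\frac{1-f_1f_2}{(1-f_1f_2)_{\eta=0}}, \tag{14}$$

$$f_1=\frac12\sum_\pm f\Big[\frac{\Omega^2}{s^2}+\Big(k\pm\frac\eta s\Big)^2\Big],\qquad f_2=\frac12\sum_\pm f\Big[\Omega^2+\Big(\frac ks\pm\eta\Big)^2\Big].$$

The product $f_1f_2$ approaches 1 only near the origin, where

$$1-f_1f_2\simeq\langle\mu^{-2}\rangle(1+s^{-2})(\Omega^2+k^2+\eta^2).$$

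The $y$ channel has the same form with $\eta=0$. The $x$ channel is massive, since $n\propto h^{1/3}$ makes its ring factor at most $1/9$. The soft modes thus have squared energies $c^2q^2$ and $B^2+c^2q^2$, as in the O(3) sigma model. The topological angles of the two chains add up to a multiple of $2\pi$ [1].

We need (14) to order $\eta^2$. The $\eta$-dependence of $f_1$ is suppressed by $s^{-2}$ and can be dropped. Write $e_1=B^2I/(4\pi c)$, and choose $\eta\ll p_0\ll1\ll k_0\ll s$. There are three regions.

(i) The disc $\Omega^2+k^2<p_0^2$ contributes

$$I_1=\ln\frac{p_0}{\eta}+\frac12 .$$

(ii) In the rest of the strip $|k|<k_0$, we have $f_1=f(k^2)$ and $f_2=f(\Omega^2+\eta^2)$. This region contributes

$$I_2=\frac1{2\pi}\int_{\Omega^2+k^2>p_0^2,\ |k|<k_0}d\Omega\,dk\,\frac{f(k^2)\,|f'(\Omega^2)|}{1-f(k^2)f(\Omega^2)} .$$

(iii) For $|k|>k_0$, we have $f_1=A/|k|\ll1$ and may linearize the logarithm. Put $k=sk'$. The $\Omega$-integral of $f(\Omega^2+k'^2)$ is $\pi\langle\mu^2(\mu^2+k'^2)^{-1/2}\rangle$. Therefore

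$$I_3=-\frac A2\int_{k_0/s}^\infty\frac{dk'}{k'}\,\frac{\partial^2}{\partial k'^2}\Big\langle\frac{\mu^2}{\sqrt{\mu^2+k'^2}}\Big\rangle=\frac A2\Big\langle\frac1\mu\Big(\ln\frac{2\mu s}{k_0}-2\Big)\Big\rangle .$$

Define

$$a=\frac A2\,\langle\mu^{-1}\rangle . \tag{15}$$

Since $\int d\Omega\,|f'(\Omega^2)|=\frac\pi2\langle\mu^{-1}\rangle$, the term $I_2$ grows as $a\ln k_0$. It also grows as $-\ln p_0$. Both auxiliary scales cancel from the sum, and the following limit exists:

$$K=\lim_{p_0\to0,\ k_0\to\infty}\big[I_2+\ln p_0-a\ln k_0\big]+\frac A2\Big\langle\frac{\ln2\mu-2}{\mu}\Big\rangle . \tag{16}$$

Adding (10), we find

$$e(B)-e(0)=-\frac{B^2}{4\pi c}\Big[s+\ln\frac B\Lambda-\frac12+o(1)\Big],\qquad\Lambda=M_2\,s^a\,e^K. \tag{17}$$

The factor $s^a$ comes from distances between $\xi_2$ and $\xi_1$, where chain 1 is still critical and chain 2 is already massive.

### The gap

For the O(3) model with velocity $c$ and gap $\Delta\ll B$, the exact relation $\Delta=(8/e)\Lambda_{\overline{\rm MS}}$ of Ref. [7] gives

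$$e(B)-e(0)=-\frac{B^2}{4\pi c}\Big[\ln\frac B\Delta+\ln\ln\frac B\Delta+\ln\frac8e-\frac12+o(1)\Big]. \tag{18}$$

Higher-derivative terms in the effective action change the bracket by at most $O(s\eta^2)=O(1/s)$.

The bracket itself is of order $s$, so a relative correction of order $1/s$ to the velocity would alter the prefactor of the gap. The duality of Section 2 excludes such a correction.

Equating (17) and (18) gives $\ln(B/\Delta)=s+O(\ln s)$, and then

$$\Delta=\frac8e\,\Lambda\,s\,e^{-s}\,[1+o(1)].$$

With $M_2$ from (12), this is Eq. (2), with

$$C=\frac{16\pi}{eA}\,e^{K}. \tag{19}$$

Appendix A shows that $0.245<a<0.252$.

Equations (16) and (19) determine $C$ exactly. For orientation, one can replace the continuum part of the measure in (13) by a constant density in $1/\mu$, with the correct total weight and large-$u$ tail. A rough quadrature then gives $K\approx-0.14$ and $C\approx28$. These two numbers are estimates only.

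The combination $s+1/s$ in (10) is the one found in Ref. [1]. Its coefficient is fixed here by the susceptibility $1/(2\pi v_j)$ of each chain, which is why the exponent is $s$ and not $2\pi s$.

## 5. Conclusions

The gap of the weakly coupled ladder depends on the asymmetry through a single universal function, and Eq. (4) ties the correlation length to it exactly. A small velocity difference acts as a chiral four-fermion interaction. It lowers the triplet mass according to (1) and changes the mass ratio 3 non-analytically according to (9). A large velocity ratio makes chain mean-field theory the first term of a systematic expansion, which yields (2).

We have not found $F$ at intermediate $r$. The corrections to (2) are of relative order $1/\sqrt r$ up to logarithms, so that formula becomes accurate only slowly. All results refer to the limit $J_\perp\to0$ taken first. At finite $J_\perp$ the intrachain marginal coupling adds inverse-logarithmic corrections, which compete with (9). The necklace regime [2–4], where $\xi_2$ shrinks to the lattice spacing, is a different limit.

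## Appendix A: Basic facts about the chain in a staggered field

The Hamiltonian $vH_1-h\int dx\,N^x$ is the sine-Gordon model with $\beta^2=2\pi$. Its spectrum consists of a triplet of mass $M$ and a singlet of mass $\sqrt3M$ [10]. The mass–coupling relation and the energy density are [11]

$$h=\kappa v\Big(\frac Mv\Big)^{3/2},\qquad e=-\frac{M^2}{4\sqrt3\,v},$$

$$\kappa=\frac{\sqrt2\,\Gamma(1/4)}{\pi\,\Gamma(3/4)}\left[\frac{\sqrt\pi\,\Gamma(2/3)}{2\,\Gamma(1/6)}\right]^{3/2}=0.13333.$$

From $n=-\partial e/\partial h$ we get $hn=M^2/(3\sqrt3v)$.

Let $G(\omega,q)$ be the Euclidean susceptibility of $N^y$, which equals that of $N^z$. Rotating the staggered field gives

$$G(0,0)=\frac nh=\frac{2\pi}{AM},\qquad A=6\sqrt3\,\pi\kappa^2=0.58035 .$$

At large momenta $G\simeq2\pi/\sqrt{\omega^2+v^2q^2}$. Together with the Källén–Lehmann representation, this gives (13). The singlet does not couple to $N^y$. The measure therefore consists of an atom of weight $Z$ at $\mu=1$ and a continuum at $\mu\ge2$.

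The one-particle form factor is [12]

$$|\langle0|N^y|B_1\rangle|^2=3n^2\exp\Big(-\frac1\pi\int_0^{\pi/3}\frac{x\,dx}{\sin x}\Big),$$

where $B_1$ is the lightest breather and states are normalized to $2\pi\delta$ in rapidity. The pole of $G$ has residue $2v$ times this quantity. Hence

$$Z=\frac2{\sqrt3}\exp\Big(-\frac1\pi\int_0^{\pi/3}\frac{x\,dx}{\sin x}\Big)=0.80937 .$$

One further moment follows from a sum rule. The shift that led to (10) shows that the uniform susceptibility along $z$ is exactly $1/(2\pi v)$. On the other hand, the commutator of $S^z_{\rm tot}$ with the Hamiltonian is $\pm ih\int dx\,N^y$. Second-order perturbation theory therefore gives the same susceptibility as

$$-h^2\frac{\partial G}{\partial\omega^2}\Big|_{\omega=q=0}=\frac{hn}{M^2}\langle\mu^{-2}\rangle .$$

Comparing the two expressions,

$$b\equiv\langle\mu^{-2}\rangle=\frac{3\sqrt3}{2\pi}=0.82699 .$$

On the continuum $\mu^{-1}\ge2\mu^{-2}$. This inequality and the Cauchy–Schwarz inequality give

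$$Z+2(b-Z)\le\langle\mu^{-1}\rangle\le Z+\sqrt{(1-Z)(b-Z)} .$$

Thus $0.8446<\langle\mu^{-1}\rangle<0.8674$, and (15) gives $0.245<a<0.252$.

## Appendix B: Evaluation of $\alpha$

The simplex has area 1/2, so (7) reads $\alpha=\frac18+3P+\frac14R$, where

$$P=\frac14\int\frac{dy_1dy_2}{y_1y_2y_3\,(w-1)},\qquad R=\int\frac{dy_1dy_2}{w-1}.$$

Put $(y_1,y_2,y_3)=(ux,\,u(1-x),\,1-u)$ and $Q=u(u+8)$. Then

$$w-1=\frac{Qx(1-x)+1-u}{u(1-u)\,x(1-x)} .$$

Because $Q+4(1-u)=(u+2)^2$, the $x$-integral is elementary:

$$\int_0^1\frac{dx}{Qx(1-x)+1-u}=\frac{4\mathcal L}{(u+2)\sqrt Q},\qquad \mathcal L=\operatorname{artanh}\frac{\sqrt Q}{u+2}.$$

It follows that

$$P=\int_0^1\frac{\mathcal L\,du}{(u+2)\sqrt Q},\qquad R=\int_0^1du\,\frac{u(1-u)}{u+8}\left[1-\frac{4(1-u)\mathcal L}{(u+2)\sqrt Q}\right].$$

In $P$, substitute $\tan^2\psi=3u/(u+8)$. This gives

$$P=\frac1{2\sqrt3}\int_0^{\pi/6}d\psi\,\ln\frac{\sin(\frac\pi3+\psi)\sin(\frac\pi6+\psi)}{\sin(\frac\pi3-\psi)\sin(\frac\pi6-\psi)}=\frac{5\,\mathrm{Cl}_2(\pi/3)}{12\sqrt3}=0.244157 .$$

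Here we used $\int_0^x\ln(2\sin\psi)\,d\psi=-\frac12\mathrm{Cl}_2(2x)$ and $\mathrm{Cl}_2(2\pi/3)=\frac23\mathrm{Cl}_2(\pi/3)$.

The first term of $R$ equals $\frac{17}2-72\ln\frac98$. For the second term we use the identity

$$\frac{u(1-u)^2}{(u+8)(u+2)\sqrt Q}=-\frac3{(u+2)\sqrt Q}-\frac{16}{\sqrt Q}+\Phi'(u),\qquad\Phi=\frac{(u+35)\sqrt Q}{u+8}.$$

The substitution $u=4(\cosh\varphi-1)$ gives

$$\int_0^1\frac{\mathcal L\,du}{\sqrt Q}=\frac12\int_0^{\ln2}d\varphi\,\ln\frac{2e^\varphi-1}{2e^{-\varphi}-1}=\ln^22+\frac12\mathrm{Li}_2\Big(\frac14\Big).$$

Integration by parts, with $\mathcal L'=(4-u)/[2(1-u)\sqrt Q]$ and $\Phi(1)=12$, gives

$$\int_0^1\mathcal L\,\Phi'\,du=12\ln3-\frac12-18\ln\frac98 .$$

Collecting the terms,

$$R=\frac{21}2+12P+64\ln^22+32\,\mathrm{Li}_2\Big(\frac14\Big)-48\ln3=0.010372 .$$

Substitution into $\alpha=\frac18+3P+\frac14R$ gives the value stated after Eq. (1).
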